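\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ud}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of regularity for optimal consumption\\
in illiquid markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Cretarola, Gozzi, Pham and
Tankov that the value functions of the portfolio/consumption problem with
Poisson trading dates are of class $C^1$. A comparison of two controls shows
that every supergradient of the value function equals the marginal utility of
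one and the same consumption rate. The proof uses no viscosity solutions, no
semiconcavity and no existence result for optimal controls. It treats
stationary and nonstationary returns together, and it removes the
semiconcavity assumption made in the original theorem.
\end{abstract}

\medskip
\noindent{\bf Key words:} Liquidity risk, optimal consumption, value function,
dynamic programming, supergradients, classical solutions.

\smallskip
\noindent{\bf JEL Classification:} G11, C61.

\smallskip
\noindent{\bf MSC Classification (2020):} 49L20, 49N60, 91G10.

\section{Introduction}

We study the smoothness of the value functions in the liquidity risk model of
Pham and Tankov~\cite{pt1}. An agent consumes out of a bank account in
continuous time, but sees and trades a risky asset only when a Poisson clock
rings. Two value functions describe the problem. The first, $v(x)$, is the
value of wealth $x$ at a trading date. The second, $\hat v(t,x,a)$, is the
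value when a time $t$ has passed since the last trade, at which an amount $a$
was put in the risky asset. They are coupled: $\hat v$ is the value of a
deterministic control problem whose running reward $g$ is built from $v$, and
$v(x)$ is the maximum of $\hat v(0,x,a)$ over $a$.

In~\cite{pt}, the pair $(v,\hat v)$ was identified with the viscosity solution
of the associated integrodifferential system. Cretarola, Gozzi, Pham and
Tankov~\cite[Theorems 4.3 and 4.11]{cgpt} then proved that both functions are
$C^1$, and derived the optimal policy from this fact. Their proof combines the
viscosity property, the description of the superdifferential of a semiconcave
function by limits of gradients, and the strict convexity of the Hamiltonian
(see \cite{bd,cs} for this method). When the law of the returns depends on
time, it requires $\hat v$ to be semiconcave jointly in $(t,x)$, and an
additional hypothesis \cite[Assumption 4.7]{cgpt} is made for that purpose.

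In this paper we prove both theorems without these tools and without that
hypothesis. Let $U$ be the utility function, and let $m_h$ be the average,
over a short initial period of length $h$, of a nearly optimal consumption
plan. An agent with slightly different initial wealth can consume at any
prescribed constant rate during this period and end it with the same wealth as
the first. Comparing the two shows that, for \emph{every} supergradient $q$ of
$\hat v$ in $x$,
\[
m_h\longrightarrow (U')^{-1}(q)\qquad\text{as } h\downarrow 0 .
\]
Since $m_h$ does not depend on $q$, there is only one supergradient. The two
inequalities used in this comparison then give the time derivative and the
Hamilton--Jacobi equation.

The idea of changing only the initial piece of a path in a concave problem is
due to Benveniste and Scheinkman~\cite{bs}, who work with an interior optimal
path. Rinc\'on-Zapatero and Santos~\cite{rs} relax the interiority condition,
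and Goebel~\cite{go} studies differentiability in convex control through the
Hamiltonian system. Hosoya~\cite{ho1,ho2} obtains $C^1$ value functions
without assuming that an optimal path exists, as we do. His results concern
autonomous problems whose reward is $C^1$ in the state, and they pass through
the viscosity property. Here the reward depends on time, and its
differentiability is not known in advance because it contains $v$. Our use of
Jensen's inequality to replace a control by its average is the device behind
the Hopf--Lax formula. Finally, the passage from $\hat v$ to $v$ and the
bootstrap to $C^2$ in the stationary case are the arguments of~\cite{cgpt},
which we give in full. What is new is the proof of the regularity of $\hat v$
and of its behavior at the boundary.

Section~\ref{model} describes the model and states the facts taken
from~\cite{pt}. Section~\ref{properties} gives a lower bound for the slope of
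$\hat v$, and Section~\ref{regularity} proves the regularity theorems. A
routine verification of continuity and concavity is placed in the appendix.

\section{Setting of the problem}\label{model}

Trades take place at dates $0=\tau_0<\tau_1<\cdots$, and $Z_n>-1$ is the
return of the risky asset over $(\tau_{n-1},\tau_n]$. The information at time
$t$ is $\mathcal G_t=\sigma\{(\tau_n,Z_n):n\ge1,\ \tau_n\le t\}$. A policy
consists of $\mathcal G_{\tau_{n-1}}$-measurable amounts $\alpha_n$ held in
the risky asset and of a predictable consumption rate $c\ge0$. It is
admissible for the initial wealth $x\ge0$ if
\[
x-\int_0^{\tau_n}c_t\,\ud t+\sum_{i=1}^n\alpha_iZ_i\ge0
\quad\text{a.s., for all } n\ge1 .
\]
For a discount rate $\rho>0$, the value function is the supremum over
admissible policies
\[
v(x)=\sup_{(\alpha,c)}\mathbb E\Big[\int_0^\infty e^{-\rho t}U(c_t)\,\ud t\Big].
\]
We work under the two standing assumptions of~\cite{cgpt}, and no others.

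\begin{ass}\label{market}
\leavevmode
\begin{itemize}
\item[a)] The $\tau_n$, $n\ge1$, are the arrival times of a Poisson process of
rate $\lambda>0$.
\item[b)] Given $\tau_n-\tau_{n-1}=t$, the return $Z_n$ has law $p(t,\ud z)$
and is independent of $(\tau_i,Z_i)_{i<n}$. The support of $p(t,\cdot)$ is an
interval or a finite set, with infimum $-\underline z\in[-1,0)$ and supremum
$\bar z\in(0,\infty]$ not depending on $t$.
\item[c)] There are $k,b\ge0$ with $1\le\int(1+z)\,p(t,\ud z)\le ke^{bt}$ for
all $t\ge0$.
\item[d)] The map $t\mapsto\int\varphi(z)\,p(t,\ud z)$ is continuous on $\R_+$
whenever $\varphi$ is measurable and grows at most linearly.
\end{itemize}
\end{ass}

\begin{ass}\label{utility}
The utility $U:\R_+\to\R_+$ has on $(0,\infty)$ a continuous derivative, which
decreases strictly from $U'(0^+)=\infty$ to $U'(\infty)=0$. For some $K_1>0$
and $\gamma\in(0,1)$,
\[
U(c)\le K_1c^\gamma\quad(c\ge0),\qquad
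\beta:=\rho+\lambda>b\gamma+\lambda(k/\underline z)^\gamma .
\]
\end{ass}

Let $I=(U')^{-1}$. For $q>0$, the function $c\mapsto U(c)-qc$ increases
strictly on $[0,I(q)]$ and decreases strictly afterwards. Its maximum
$\tilde U(q)$ is a convex function of $q$ with the continuous subgradient
$-I(q)$. Hence $\tilde U\in C^1(0,\infty)$ and $\tilde U'=-I<0$.

If $\bar z<\infty$, set $A=\R$ and $l(a)=\max(a\underline z,-a\bar z)$. If
$\bar z=\infty$, set $A=\R_+$ and $l(a)=a\underline z$. Thus $l(a)\ge0$ is the
worst loss on a position $a$. Let $\C(y)$ be the set of measurable functions
$c:\R_+\to\R_+$ with $\int_0^\infty c_r\,\ud r\le y$. On
$\D=\{(t,x,a):t\ge0,\ a\in A,\ x\ge l(a)\}$ define
\begin{align}
g(t,x,a)&=\lambda\int v(x+az)\,p(t,\ud z),\label{g}\\
\hat v(t,x,a)&=\sup_{c\in\C(x-l(a))}\int_0^\infty e^{-\beta r}
\Big[U(c_r)+g\Big(t+r,\,x-\int_0^rc_s\,\ud s,\,a\Big)\Big]\ud r .\label{vhat}
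\end{align}

We quote the growth bound and the dynamic programming principle for $v$, which
are also the starting point of~\cite{cgpt}. They say nothing about
differentiability.

\begin{proposition}[Pham and Tankov]\label{known}
The function $v$ is concave and nondecreasing, and $0\le v(x)\le Kx^\gamma$
for some constant $K$. Moreover,
\begin{equation}\label{coupling}
v(x)=\sup\{\hat v(0,x,a):a\in A,\ l(a)\le x\},\qquad x\ge0 .
\end{equation}
\end{proposition}

\noindent See \cite[Corollary 4.1, Proposition 4.2, Lemma 4.1 and
Appendix]{pt}. In \eqref{coupling}, $a$ ranges over the compact interval
$[-x/\bar z,x/\underline z]$. A point $a$ of this interval is called
\emph{internal} if $l(a)<x$.

Recall that $q\in\R$ is a \emph{supergradient} of a concave function $f$ at
$y$ if $f(\xi)\le f(y)+q(\xi-y)$ for all $\xi$ in the domain of $f$. At an
interior point a supergradient exists, and $f$ is differentiable there if and
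only if it is unique.

\section{First properties of the value functions}\label{properties}

The first lemma is essentially contained in~\cite{pt}. A proof is given in the
appendix.

\begin{lemma}\label{basic}
The functions $g$ and $\hat v$ are finite, nonnegative and continuous on $\D$.
They are concave and nondecreasing in $x$.
\end{lemma}

For fixed $a\in A$, we measure wealth from the boundary and write
\[
w(t,y)=\hat v(t,l(a)+y,a),\qquad G(t,y)=g(t,l(a)+y,a),\qquad t,y\ge0 .
\]
A control $c\in\C(y)$ has the state $Y_r=y-\int_0^rc_s\,\ud s$. Splitting the
integral in \eqref{vhat} at $h>0$ and maximizing first over the control after
time $h$, we get
\begin{equation}\label{bellman}
w(t,y)=\sup_{c\in\C(y)}\Big\{\int_0^he^{-\beta r}
\big[U(c_r)+G(t+r,Y_r)\big]\ud r+e^{-\beta h}w(t+h,Y_h)\Big\}.
\end{equation}

The next lemma accounts for all the boundary statements in the theorems.

\begin{lemma}\label{slope}
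Let $\kappa=e^{-\beta}/2$. The function $w(t,\cdot)$ is strictly increasing.
If it has a supergradient $q$ at $y\ge0$, then $y>0$ and
$q\ge\kappa U'(2y)>0$.
\end{lemma}

\begin{proof}
Let $c\in\C(y)$ and $\delta>0$. Starting from $y+\delta$, use the control
$c+\delta\mathbf 1_{[0,1]}$. Neither the consumption nor the state is lower
than before. By Markov's inequality, $c_r\le2y$ on a subset of $[0,1]$ of
measure at least $1/2$, and there
$U(c_r+\delta)-U(c_r)\ge\delta U'(2y+\delta)$. Taking the supremum over $c$
gives
\[
w(t,y+\delta)-w(t,y)\ge\kappa\,\delta\,U'(2y+\delta)>0 .
\]
Hence $q\ge\kappa U'(2y+\delta)$. Let $\delta\downarrow0$ and recall that
$U'(0^+)=\infty$.
\end{proof}

\section{Regularity of the value functions}\label{regularity}

\subsection{The general case}

\begin{proposition}\label{key}
The function $w$ belongs to $C^1([0,\infty)\times(0,\infty))$, and on this set
\begin{equation}\label{hj}
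\partial_tw=\beta w-\tilde U(\partial_yw)-G .
\end{equation}
\end{proposition}

\begin{proof}
Fix $t\ge0$ and $y>0$. The symbols $o(h)$ and $o(1)$ refer to $h\downarrow0$.

\medskip\noindent\emph{Step 1: two inequalities.}
For each $h>0$, choose a control that comes within $h^2$ of the supremum in
\eqref{bellman}. Let $m_h$ be its average over $[0,h]$, so that its state at
time $h$ is $y_h=y-hm_h\in[0,y]$. In the integral, bound $e^{-\beta r}$ by $1$
and $G(t+r,Y_r)$ by $G(t+r,y)$. Jensen's inequality and the continuity of $G$
give
\begin{equation}\label{upper}
w(t,y)\le h\big[U(m_h)+G(t,y)\big]+e^{-\beta h}w(t+h,y_h)+o(h).
\end{equation}
Here $hU(m_h)\le K_1y^\gamma h^{1-\gamma}\to0$. Therefore every cluster point
$y^*\in[0,y]$ of $y_h$ satisfies $w(t,y)\le w(t,y^*)$. As $w(t,\cdot)$ is
strictly increasing, $y_h\to y$.

Next, fix a constant $c\ge0$ and any points $\xi_h\ge0$ with $\xi_h\to y$.
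Start from $\xi_h+hc$ and consume at the rate $c$ on $[0,h]$. By
\eqref{bellman} and the continuity of $G$,
\begin{equation}\label{lower}
w(t,\xi_h+hc)\ge h\big[U(c)+G(t,y)\big]+e^{-\beta h}w(t+h,\xi_h)+o(h).
\end{equation}

\medskip\noindent\emph{Step 2: the derivative in $y$.}
Let $q$ be any supergradient of $w(t,\cdot)$ at $y$. It is positive by
Lemma~\ref{slope}. Take $c=I(q)$ and $\xi_h=y_h$ in \eqref{lower}, and
subtract \eqref{upper}:
\[
qh(c-m_h)\ \ge\ w(t,y_h+hc)-w(t,y)\ \ge\ h\big[U(c)-U(m_h)\big]+o(h).
\]
After division by $h$, this reads
\[
U(m_h)-qm_h\ \ge\ \tilde U(q)+o(1).
\]
The function $m\mapsto U(m)-qm$ has its maximum $\tilde U(q)$ at $I(q)$ and is
strictly monotone on each side of this point. Hence
\begin{equation}\label{limit}
m_h\longrightarrow I(q).
\end{equation}
But $m_h$ was chosen before $q$. So $q=U'(\lim m_h)$ is unique, and
$\partial_yw(t,y)$ exists.

By concavity, $\partial_yw$ is the supremum of the forward difference
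quotients of $w$ in $y$, and the infimum of the backward ones. These quotients
are continuous in $(t,y)$. Thus $\partial_yw$ is both lower and upper
semicontinuous, and so continuous, on $[0,\infty)\times(0,\infty)$.

\medskip\noindent\emph{Step 3: the derivative in $t$.}
Keep $q=\partial_yw(t,y)$ and $c=I(q)$. By \eqref{limit}, the mean value
theorem and the continuity of $\partial_yw$, both $w(t+h,y_h)$ and
$w(t+h,y-hc)$ are equal to $w(t+h,y)-hqc+o(h)$. So \eqref{upper}, and
\eqref{lower} with $\xi_h=y-hc$, are the two halves of the equality
\[
w(t,y)=h\big[\tilde U(q)+G(t,y)\big]+e^{-\beta h}w(t+h,y)+o(h).
\]
This says that $w(\cdot,y)$ has a right derivative, equal to the right-hand
side of \eqref{hj}. That expression is continuous in $(t,y)$, and a continuous
function of one variable with a continuous right derivative is $C^1$. Hence
$\partial_tw$ exists (one-sided at $t=0$), is jointly continuous, and
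satisfies \eqref{hj}.
\end{proof}

We can now prove \cite[Theorem 4.11]{cgpt}, without its semiconcavity
hypothesis.

\begin{theorem}\label{main}
Let Assumptions \ref{market} and \ref{utility} hold.
\begin{itemize}
\item[(i)] For each $a\in A$, the function $\hat v(\cdot,\cdot,a)$ is $C^1$ on
$[0,\infty)\times(l(a),\infty)$, where it solves
\[
(\rho+\lambda)\hat v-\partial_t\hat v-\tilde U(\partial_x\hat v)-g=0 .
\]
Moreover, $\partial_x\hat v(t,l(a)^+,a)=+\infty$ for all $t\ge0$.
\item[(ii)] For each $x>0$, the supremum in \eqref{coupling} is attained, and
only at internal points. The function $v$ is $C^1$ on $(0,\infty)$, and
$v'(0^+)=+\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) is Proposition~\ref{key} together with the bound of
Lemma~\ref{slope},
\begin{equation}\label{bound}
\partial_x\hat v(t,x,a)\ge\kappa\,U'\big(2(x-l(a))\big).
\end{equation}
For (ii), let $x>0$. The supremum is attained because $\hat v$ is continuous.
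Let $a$ be any maximum point and $q$ any supergradient of $v$ at $x$. By
\eqref{coupling}, for all $\xi\ge l(a)$,
\[
\hat v(0,\xi,a)\le v(\xi)\le v(x)+q(\xi-x)=\hat v(0,x,a)+q(\xi-x).
\]
So $q$ is a supergradient of $\hat v(0,\cdot,a)$ at $x$. Lemma~\ref{slope}
gives $x>l(a)$, and then (i) gives $q=\partial_x\hat v(0,x,a)$. Thus $v$ is
differentiable on $(0,\infty)$ and, being concave, is $C^1$ there. Finally,
\eqref{bound} yields $v'(x)\ge\kappa U'(2x)$, which tends to $+\infty$ as
$x\downarrow0$.
\end{proof}

\begin{remark}
The inequality $l(a)<x$ is the sense in which maximum points are shown to be
internal in~\cite{cgpt}. For $\bar z<\infty$ it means
$-x/\bar z<a<x/\underline z$. For $\bar z=\infty$ it allows $a=0$, and this
cannot be avoided: if all returns have mean zero, Jensen's inequality gives
$g(t,x,a)\le g(t,x,0)$, so that $a=0$ is a maximum point.
\end{remark}

\begin{remark}
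Theorem~\ref{main} covers models in which $g$ is not locally semiconcave. Take
$p(t,\cdot)=\pi(t)\delta_{1/2}+(1-\pi(t))\delta_{-1/2}$, where
$\pi:\R_+\to[1/2,3/4]$ is continuous and nowhere differentiable.
Assumption~\ref{market} holds with $k=5/4$ and $b=0$, and
\[
g(t,x,a)=\lambda v(x-a/2)+\lambda\pi(t)\big[v(x+a/2)-v(x-a/2)\big].
\]
For $a\ne0$ the bracket is nonzero, so $g$ is nowhere differentiable in $t$. A
locally semiconcave function on an open set would be locally
Lipschitz~\cite{cs}.
\end{remark}

\subsection{The stationary case}

If $p(t,\ud z)=p(\ud z)$, then $g$ and $\hat v$ do not depend on $t$, and we
omit this variable. The following statement is \cite[Theorem 4.3]{cgpt}.

\begin{theorem}
Let Assumptions \ref{market} and \ref{utility} hold, with $p$ independent of
$t$. Then, in addition to the conclusions of Theorem~\ref{main},
$\hat v(\cdot,a)\in C^2(l(a),\infty)$ for each $a\in A$.
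\end{theorem}

\begin{proof}
For $x>l(a)$ and $z$ in the support of $p$, concavity gives
$0\le v'(x+az)\le v'(x-l(a))$. By dominated convergence in \eqref{g},
$g(\cdot,a)$ is $C^1$ on $(l(a),\infty)$. Since $\tilde U$ is $C^1$ with
$\tilde U'<0$, it has a $C^1$ inverse on its range. By Theorem~\ref{main}(i),
\[
\partial_x\hat v=\tilde U^{-1}\big((\rho+\lambda)\hat v-g\big),
\]
and the right-hand side is $C^1$ in $x$.
\end{proof}

\appendix
\section{Appendix: Technical proof}

\begin{proof}[Proof of Lemma~\ref{basic}]
The function $g$ inherits nonnegativity, monotonicity and concavity in $x$
from $v$. These properties pass to $\hat v$, because the integral in
\eqref{vhat} is nondecreasing in $x$ and jointly concave in $(x,c)$, while the
constraint $\int_0^\infty c_r\,\ud r\le x-l(a)$ is linear and weakens as $x$
grows.

A concave nondecreasing function $f$ on $\R_+$ with $f(0)=0$ satisfies
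$|f(\xi)-f(\xi')|\le f(|\xi-\xi'|)$. We apply this to $v$ and to $U$. Since
$\int|z|\,p(t,\ud z)\le1+ke^{bt}$, Jensen's inequality gives
\[
|g(t,x,a)-g(t,x',a')|\le\lambda K\big(|x-x'|+|a-a'|(1+ke^{bt})\big)^\gamma .
\]
As $g$ is continuous in $t$ by Assumption~\ref{market}\,d), it is continuous
on $\D$. The choice $(x',a')=(0,0)$ also shows that
\begin{equation}\label{domination}
g(t+r,x,a)\le Ce^{b\gamma r},\qquad r\ge0,
\end{equation}
with $C$ uniform for $(t,x,a)$ in a bounded subset of $\D$.

Put $y=x-l(a)$. The controls in \eqref{vhat} are, up to null sets, the
functions $yu$ with $u\in\C(1)$. For such $u$ and any $\delta\ge0$, Jensen's
inequality gives
\[
\int_0^\infty e^{-\beta r}U(\delta u_r)\,\ud r\le\beta^{-1}U(\beta\delta).
\]
With \eqref{domination} and $\beta>b\gamma$, this shows that $\hat v$ is
finite. Now take a second point $(t',x',a')\in\D$, put $y'=x'-l(a')$, and use
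the same $u$ at both points. We obtain
\begin{multline*}
|\hat v(t,x,a)-\hat v(t',x',a')|\le\beta^{-1}U(\beta|y-y'|)\\
+\int_0^\infty e^{-\beta r}\max_{0\le\theta\le1}
\big|g(t+r,x-\theta y,a)-g(t'+r,x'-\theta y',a')\big|\,\ud r .
\end{multline*}
Let $(t',x',a')\to(t,x,a)$. The first term tends to $0$. For each $r$ the
maximum tends to $0$, since $g$ is uniformly continuous on compact sets. By
\eqref{domination} and dominated convergence, so does the integral.
\end{proof}

\end{document}
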